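\documentclass[10pt,reqno]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\hX}{\widehat{\mathfrak{X}}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{Span}}
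\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}

\title[The Depth Shift in the Kaneko--Zagier Conjecture]{The Depth Shift in the Kaneko--Zagier Conjecture\\ up to Depth Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kaneko--Zagier conjecture predicts that, modulo $\zeta(2)$, the multiple zeta values of depth at most $d$ span the same space as the symmetric multiple zeta values of depth at most $d+1$. This was known for $d\le 2$. We prove it for $d\le 5$, in all weights and at the motivic level. The main tool is a descent in a free differential algebra, which is valid in every depth. As applications, we obtain the parity theorem for finite multiple zeta values up to depth seven, and the dimension of the space of motivic symmetric values of odd weight and depth at most four.
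\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An index is a finite sequence $\bk=(k_1,\dots,k_r)$ of positive integers. Its weight is $\wt(\bk)=k_1+\dots+k_r$ and its depth is $\dep(\bk)=r$. We allow the empty index, and all values attached to it are equal to $1$. Let $\cZ$ be the $\Q$-algebra spanned by the multiple zeta values (MZVs)
\[
\zeta(\bk)=\sum_{0<n_1<\dots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}\qquad(k_r\ge2).
\]
For an arbitrary index, let $Z_S(\bk)\in\cZ/\zeta(2)\cZ$ be the class of the shuffle regularized value, normalized by $Z_S(1)=0$. Kaneko and Zagier \cite{KZ} attach two further objects to $\bk$. One is the symmetric multiple zeta value (SMZV)
\begin{equation}\label{eq:smzv}
\zeta_S(\bk)=\sum_{i=0}^r(-1)^{k_{i+1}+\dots+k_r}Z_S(k_1,\dots,k_i)\,Z_S(k_r,\dots,k_{i+1}),
\end{equation}
and the other is the finite multiple zeta value (FMZV)
\[
\zeta_\cA(\bk)=\Biggl(\sum_{0<n_1<\dots<n_r<p}\frac1{n_1^{k_1}\cdots n_r^{k_r}}\bmod p\Biggr)_p\in\cA=\prod_p\Z/p\Z\Big/\bigoplus_p\Z/p\Z .
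\]
Write $\cZ_\cA$ for the $\Q$-span of the FMZVs. In its full form, their main conjecture reads as follows.

\begin{conj}[{\cite{KZ}; see also \cite[Conjecture 1.5]{Sek26}}]\label{conj:KZ}
The assignment $\zeta_\cA(\bk)\mapsto\zeta_S(\bk)$ defines an isomorphism $\cZ_\cA\cong\cZ/\zeta(2)\cZ$. For every $d\ge0$, it maps the span of the FMZVs of depth at most $d+1$ onto the span of the values $Z_S(\bk)$ of depth at most $d$.
\end{conj}

The conjecture contains two assertions about real numbers alone. The first is the following theorem.

\begin{thm}[Yasuda \cite{Yas16}; see \cite{Kin26,Sek26} for other proofs]\label{thm:Yasuda}
The SMZVs span $\cZ/\zeta(2)\cZ$.
\end{thm}

The second is its refinement by depth:
\begin{equation}\label{eq:shift}
\Span_\Q\{\zeta_S(\bk)\mid\dep(\bk)\le d+1\}\overset{?}{=}\Span_\Q\{Z_S(\bk)\mid\dep(\bk)\le d\}.
\end{equation}
The inclusion $\subset$ is due to Kaneko and Zagier. Equality for $d=1$ comes from $\zeta_S(1,k-1)=kZ_S(k)$. For $d=2$ it was proved by Kina \cite{Kin26}, and Bachmann and Risan \cite{BR26} determined the corresponding space of formal FMZVs. Seki \cite{Sek26} deduced Conjecture \ref{conj:KZ} from the dimension and direct sum conjectures, with the exception of its statement on depth.

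The difficulty in \eqref{eq:shift} comes from products. The proofs of Theorem \ref{thm:Yasuda} in \cite{Yas16,Kin26} work modulo products and then expand the products by the stuffle formula. For SMZVs of depths $r+1$ and $s+1$ this gives depth $r+s+2$, whereas \eqref{eq:shift} requires $r+s+1$.

We work with motivic values. Let $\cZ^\fa$ be the algebra of motivic MZVs modulo $\zeta^{\mathfrak m}(2)$ (see \cite{Bro12}), and let $\zeta^\fa(\bk)\in\cZ^\fa$ be the shuffle regularized values. Define $\zeta_S^\fa(\bk)$ by \eqref{eq:smzv} with $\zeta^\fa$ in place of $Z_S$, and set
\[
\mathcal D_d=\Span_\Q\{\zeta^\fa(\bk)\mid\dep(\bk)\le d\},\qquad
\mathcal S_d=\Span_\Q\{\zeta_S^\fa(\bk)\mid\dep(\bk)\le d\}.
\]
Both spaces are graded by weight. Our main result is the following.

\begin{thm}\label{thm:main}
For $0\le d\le5$, we have $\mathcal S_{d+1}=\mathcal D_d$. In particular, \eqref{eq:shift} holds for $d\le5$ in every weight.
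\end{thm}

This range includes depth four, where the exceptional generators attached to cusp forms appear in the Broadhurst--Kreimer conjecture (see \cite{Bro21}). The proof needs no knowledge of the dimensions of $\mathcal D_4$ and $\mathcal D_5$. It has the following unconditional consequence for FMZVs.

\begin{cor}\label{cor:parity}
Let $k,d\ge1$ with $k\equiv d\pmod 2$ and $d\le7$. Then every FMZV of weight $k$ and depth $d$ is a $\Q$-linear combination of FMZVs of weight $k$ and depth less than $d$. The same holds for SMZVs.
\end{cor}

Bachmann and Risan \cite{BR26} proved this for $d\le4$, even for formal FMZVs. For general $d$ they obtained it modulo products.

We do not prove \eqref{eq:shift} for $d\ge6$. What we prove for every $d$ is that it follows from explicit linear independence conditions $(\mathrm H_n)$ in the smaller depths $n\le d-2$ (Theorem \ref{thm:reduction}). We then verify these conditions for $n\le3$.

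In Section \ref{sec:gen} we construct a generating function for the SMZVs in the depth-graded algebra. Section \ref{sec:proof} contains the descent and the proof of Theorem \ref{thm:main}, apart from the verification of $(\mathrm H_n)$, which is done in Section \ref{sec:low}. In Section \ref{sec:app} we derive the consequences for SMZVs and FMZVs.

\section{A generating function for SMZVs}\label{sec:gen}

\subsection{Preparation}
In $\Q\langle e_0,e_1\rangle$ put $\partial=\ad(e_0)$ and $X_k=\partial^{k-1}(e_1)/k!$ for $k\ge1$. Thus
\[
X_1=e_1,\qquad \partial X_k=(k+1)X_{k+1}.
\]
The $X_k$ generate a free algebra $\fX$, whose augmentation ideal we denote by $\fX_+$. The word $X_{k_1}\cdots X_{k_r}$ has weight $k_1+\dots+k_r$ and depth $r$. We identify the depth $r$ part of $\fX$ with $\Q[t_1,\dots,t_r]$ by sending this word to $\prod_i t_i^{k_i-1}/k_i!$. Then $\partial$ is multiplication by $t_1+\dots+t_r$. Hence $\partial$ is injective on $\fX_+$, and
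\begin{equation}\label{eq:split}
\fX_+=X_1\fX\oplus\partial\fX_+ .
\end{equation}
For $f\in\fX$ of depth $r$, the coefficient of $e_0^{a_0}e_1e_0^{a_1}\cdots e_1e_0^{a_r}$ in $f$ is the coefficient of $y_0^{a_0}\cdots y_r^{a_r}$ in
\begin{equation}\label{eq:expand}
f(y_0-y_1,\dots,y_{r-1}-y_r).
\end{equation}

Let $\Phi^\fa\in\cZ^\fa\langle\!\langle e_0,e_1\rangle\!\rangle$ be the group-like series without linear terms in which $e_0^{k_r-1}e_1\cdots e_0^{k_1-1}e_1$ has the coefficient $(-1)^r\zeta^\fa(k_1,\dots,k_r)$. Put
\[
W^\fa=(\Phi^\fa)^{-1}e_1\Phi^\fa,\qquad\Psi=\Phi^\fa(e_0,-e_0-e_1).
\]
By the antipode formula for $(\Phi^\fa)^{-1}$, the coefficient of $e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}e_1$ in $W^\fa$ is $\pm\zeta_S^\fa(k_1,\dots,k_r)$ (cf.\ \cite{Jar,Sek26}). We shall use the following known facts.

\begin{thm}\label{thm:known}
We have the following.
\begin{enumerate}
\item $e_0+W^\fa=\Psi^{-1}(e_0+e_1)\Psi$.
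\item If $\wt(\bk)\not\equiv\dep(\bk)\pmod2$, then $\zeta^\fa(\bk)\in\mathcal D_{\dep(\bk)-1}$.
\item $\zeta^\fa(1,1,k)$ is a polynomial of degree at most three in the values $\zeta^\fa(l)$. For odd $k\le7$, the weight $k$ part of $\cZ^\fa$ is spanned by $\zeta^\fa(k)$.
\end{enumerate}
\end{thm}

Part (1) is Drinfeld's relation \cite[Proposition 5.7]{Dri91}, which applies because $\Phi^\fa$ is a point of $\mathrm{GRT}_1$. Parts (2) and (3) follow from the regularized double shuffle relations; see \cite{IKZ06,Bro21}.

The logarithms of $\Phi^\fa$ and $\Psi$ lie in the Lie ideal generated by $e_1$, which is generated by the $X_k$ as a Lie algebra. So $\Phi^\fa$, $W^\fa$ and $\Psi$ are series in the $X_k$. We write $\Phi^\fa_r$, $W^\fa_r$ and $\Psi_r$ for their parts of depth $r$. Setting $y_r=0$ in \eqref{eq:expand}, we see that the coefficients of $\Phi^\fa_r$ span the same space as the values $\zeta^\fa(\bk)$ of depth $r$.

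The depth filtration is multiplicative, so we have the algebra
\[
R=\bigoplus_{r\ge0}R_r,\qquad R_r=\mathcal D_r/\mathcal D_{r-1},\qquad R_+=\bigoplus_{r\ge1}R_r,
\]
with $R_0=\Q$. Let $R_{k,r}$ be the weight $k$ part of $R_r$. It is zero unless $k\equiv r\pmod 2$. Put $\hX=\prod_{k,r}R_{k,r}\otimes\fX$, and let $\hX_+$ consist of the series without constant term. We say that a series in $\hX$ has \emph{type} $(k,r)$ if the coefficient of every word of weight $k'$ and depth $r'$ lies in $R_{k'-k,r'-r}$.

Let $\Phi\in\hX$ be obtained by replacing the coefficients of each $\Phi^\fa_r$ by their classes in $R_r$. It is group-like of type $(0,0)$, and its coefficients span $R$. The coefficient $\chi_k$ of $X_k$ in $\Phi$ vanishes unless $k\ge3$ is odd. Put $W=\Phi^{-1}X_1\Phi$. Let $g$ be the continuous $R$-algebra endomorphism of $\hX$ which commutes with $\partial$ and sends $X_1$ to $W$. It is the identity modulo $R_+$, so it is an automorphism.

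For $e\ge1$, let $\delta_e$ be the derivation with $\delta_eX_e=1$ and $\delta_eX_k=0$ for $k\ne e$. It kills Lie elements of depth at least two. Since $\log\Phi$ and $g(X_k)$ are Lie series, we obtain
\begin{equation}\label{eq:delta}
\delta_e\Phi=\chi_e\Phi,\qquad\delta_e\circ g=g\circ\delta_e .
\end{equation}

\begin{lem}\label{lem:psi}
There is a series $\psi\in\hX$ of type $(0,1)$, all of whose words have depth at least two, such that $W=X_1+\partial\psi$. Moreover, $\mathcal S_{r+1}\subset\mathcal D_r$ for all $r\ge0$. For $r\ge1$, the image of $\mathcal S_{r+1}$ in $R_r$ is spanned by the coefficients of the class of the depth $r+2$ part of $X_1\psi-\psi W$ in $R_r\otimes(\fX_+/\partial\fX_+)$.
\end{lem}

\begin{proof}
Theorem \ref{thm:known} (1) says that $\partial\Psi=\Psi W^\fa-X_1\Psi$. Hence $\Psi_1=0$, and for $n\ge2$ we have
\begin{equation}\label{eq:Psi}
W^\fa_n-\partial\Psi_n=X_1\Psi_{n-1}-\sum_{i=2}^{n-1}\Psi_iW^\fa_{n-i}.
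\end{equation}
The coefficients of $W^\fa_n$ lie in $\mathcal D_{n-1}$. By induction and the injectivity of $\partial$, those of $\Psi_n$ lie in $\mathcal D_{n-1}$, and those of the right-hand side of \eqref{eq:Psi} lie in $\mathcal D_{n-2}$. Let $\psi$ be obtained from $\Psi-1$ by replacing the coefficients of $\Psi_n$ by their classes in $R_{n-1}$. Then $W=X_1+\partial\psi$.

To keep only the words which begin and end with $e_1$ is to set $y_0=y_n=0$ in \eqref{eq:expand}, that is, to restrict to $t_1+\dots+t_n=0$. Therefore the values $\zeta^\fa_S(\bk)$ of depth $n-1$ span the same space as the coefficients of $W^\fa_n$ modulo $\partial\fX_+$. The remaining assertions follow from \eqref{eq:Psi} with $n=r+2$.
\end{proof}

\subsection{The series $\phi$}
We introduce an auxiliary letter $X_0$ with $\partial X_0=X_1$ and work in the left $\hX$-module $\hX\oplus\hX X_0$. For a series $\phi\in\hX$, put
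\[
\xi=X_0+\phi,\qquad\xi_k=\frac{\partial^k\xi}{k!}=X_k+\frac{\partial^k\phi}{k!}\qquad(k\ge1),
\]
and
\[
Q_m=\sum_{\substack{a+b=m\\a,b\ge1}}aX_aX_b,\qquad P_m=\sum_{\substack{a+b=m\\a,b\ge1}}aX_a\xi_b\qquad(m\ge1).
\]
In particular, $Q_1=P_1=0$. Let $J\colon\hX\to\hX$ be the continuous $R$-linear map with
\[
J(1)=0,\qquad J(aX_m)=aP_m/m\quad(a\in\hX).
\]
We now define $\phi$ by the equation
\begin{equation}\label{eq:phi}
\phi=\psi+J(\Phi^{-1}).
\end{equation}
The coefficients of $\Phi^{-1}-1$ lie in $R_+$, so \eqref{eq:phi} determines $\phi$ recursively. The series $\phi$ has type $(0,1)$, and all its words have depth at least two.

\begin{prop}\label{prop:phi}
We have the following.
\begin{enumerate}
\item $J(\Phi\,g(X_m)\,\Phi^{-1})=\Phi\,g(Q_m)/m$ for all $m\ge1$.
\item For $r\ge1$, the coefficients of the depth $r+1$ part of $\phi$ span the image of $\mathcal S_{r+1}$ in $R_r$.
\item With $c=\Phi\,\partial(\Phi^{-1})$, we have
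\begin{equation}\label{eq:xi}
\xi_1=X_1\Phi+J(c),\qquad 2\xi_2=2\Phi\,g(X_2)+(\partial\Phi)W+J(\partial c)-c\,\xi_1 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For $b\in\hX_+$ put $L(b)=b\xi+J(b)$. The map $L$ is left $\hX$-linear, and the Leibniz rule gives $L(X_m)=\partial^{m-1}(X_1\xi)/m!$. Hence $L$ commutes with $\partial$. Equivalently,
\begin{equation}\label{eq:dJ}
\partial J(b)=J(\partial b)-b\,\xi_1\qquad(b\in\hX_+).
\end{equation}
Put $\eta=X_0+\psi$. Then $\partial\eta=W$, and $\eta=\xi-J(\Phi^{-1})$ by \eqref{eq:phi}. For $b\in\hX_+$ we get
\begin{equation}\label{eq:conj}
J(\Phi b\Phi^{-1})=\Phi J(b)+\Phi bJ(\Phi^{-1})=\Phi\,(L(b)-b\eta).
\end{equation}
For $b=W$ the left-hand side is $J(X_1)=0$, so $L(W)=W\eta$. Applying $\partial^{m-1}/m!$ gives $L(g(X_m))=g(X_m)\eta+g(Q_m)/m$. Together with \eqref{eq:conj}, this proves (1).

Next, we have $W\eta=L(X_1+\partial\psi)=X_1\xi+\partial(\psi\xi+J(\psi))$. The terms without $X_0$ give
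\[
W\psi=X_1\phi+\psi X_1+\partial(\psi\phi+J(\psi)).
\]
Since $W\psi-\psi X_1=X_1\psi-\psi W+\partial(\psi^2)$, the series $X_1\phi$ and $X_1\psi-\psi W$ agree modulo $\partial\hX_+$. Now (2) follows from Lemma \ref{lem:psi} and \eqref{eq:split}.

Finally, we apply $\partial$ to $\eta=\xi-J(\Phi^{-1}-1)$ and use \eqref{eq:dJ}. This gives $W=\Phi^{-1}\xi_1-J(\partial(\Phi^{-1}))$. Multiplying by $\Phi$ on the left yields the first formula of (3). The second is the derivative of the first, because $X_1\Phi=\Phi W$ and $\partial W=2g(X_2)$.
\end{proof}

\begin{example}
The coefficient of $\chi_3$ is $[X_1,X_3]$ in $W$, $\frac13[X_1,X_2]$ in $\psi$, and $\frac13([X_1,X_2]-Q_3)=-X_2X_1$ in $\phi$. Since $\chi_3=-6\zeta^\fa(3)$ and $X_2=\frac12[e_0,e_1]$, this recovers $\zeta^\fa_S(1,2)=3\zeta^\fa(3)$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reduction to lower depth}
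Let $R^\vee=\bigoplus_{k,r}R_{k,r}^*$ be the graded dual of $R$. It is an $R$-module by $(xu)(y)=u(xy)$. Put
\[
M=R^\vee\otimes\fX .
\]
For $u\in R_{k,r}^*$ and a word $w$, we give $u\otimes w$ the weight $k+\wt(w)$ and the depth $r+\dep(w)$. Each $u$ is annihilated by all but finitely many $R_{k,r}$. Therefore $M$ is an $\hX$-bimodule, and $\partial$, $\delta_e$, $g$ and $J$ act on it. Multiplication by a series of type $(k,r)$ raises the weight by $k$ and the depth by $r$. The map $g$ preserves both gradings, and $\delta_e$ lowers the depth by one.

Define
\[
\eps\colon M\longrightarrow\fX,\qquad\eps(u\otimes w)=u(1)\,w .
\]
This map preserves weight and depth, and it commutes with $\partial$, with $\delta_e$ and with multiplication by $\fX$. For $F\in\hX$, the element $F(u):=\eps(uF)$ is obtained by applying $u$ to the coefficients of $F$. Since the coefficients of $\Phi$ span $R$, the equality $\Phi(u)=0$ implies $u=0$.

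Let $\fI=\sum_m\fX Q_m$, a left ideal of $\fX$. The map $b\mapsto\Phi g(b)\Phi^{-1}$ is a bijection of $R^\vee\otimes\fX_+$. Hence Proposition \ref{prop:phi} (1) gives two descriptions of the same space:
\begin{equation}\label{eq:N}
N:=J(M)=\sum_mMP_m=g(R^\vee\otimes\fI).
\end{equation}
We write $\equiv$ for congruence modulo the words containing the letter $X_1$.

\begin{definition}
For $n\ge1$, condition $(\mathrm H_n)$ is the following statement. If $a_0\in N$ and $u,v\in R^\vee$ are such that
\[
a=a_0+vX_2\Phi+u\Phi
\]
has depth $n$ and $\eps(a)\equiv0$, then $u=v=0$.
\end{definition}

To prove Theorem \ref{thm:main}, it is enough to prove the next two statements.

\begin{thm}\label{thm:reduction}
Let $d\ge0$. If $(\mathrm H_n)$ holds for $1\le n\le d-2$, then $\mathcal S_{d+1}=\mathcal D_d$.
\end{thm}

\begin{prop}\label{prop:H}
Conditions $(\mathrm H_1)$, $(\mathrm H_2)$ and $(\mathrm H_3)$ hold.
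\end{prop}

The proposition is proved in Section \ref{sec:low}. The rest of this section is devoted to the theorem.

\subsection{A lemma on the left ideal $\fI$}
From the definition of $Q_m$, we have
\begin{equation}\label{eq:dQ}
\delta_eQ_m=mX_{m-e}\quad(e<m),\qquad\delta_eQ_m=0\quad(e\ge m).
\end{equation}

\begin{lem}\label{lem:I}
Let $t\in\fI$.
\begin{enumerate}
\item If $\delta_1t=0$, then $t=0$.
\item If $e\ge1$ and $\delta_{e+1}t=\beta X_1$ with $\beta\in\fX$, possibly zero, then $\delta_et\in\beta X_2+\fX X_1+\fI$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $m\ge n\ge1$, define elements $I_{n,m}$ of depth $n$ and weight $m$ by
\[
I_{1,m}=X_m,\qquad mI_{n+1,m}=\sum_{b=n}^{m-1}(m-b)X_{m-b}I_{n,b}.
\]
Thus $I_{2,m}=Q_m/m$. By induction on $n$, starting from \eqref{eq:dQ}, we have $\delta_1I_{n+1,m+1}=I_{n,m}$.

The only word of $I_{n,m}$ whose last letter has weight at least $m-n+1$ is $X_1^{n-1}X_{m-n+1}$, and its coefficient is positive. By looking at the largest $m$ in a relation, we see that for fixed $n$ the $I_{n,m}$ form a basis of the left ideal $\fI_n$ which they generate.

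Suppose that $t=\sum_{m\ge n}\beta_mI_{n+1,m+1}\in\fI_{n+1}$ and $\delta_1t=0$. Then $\sum_m\beta_mI_{n,m}$ lies in $\fI_{n+1}$, so it equals $\sum_l l\gamma_lI_{n+1,l}$ for some $\gamma_l\in\fX$. Comparing coefficients in the basis of $\fI_n$, we find $\beta_m=\sum_{l>m}(l-m)\gamma_lX_{l-m}$. Hence
\[
t=\sum_l(l+1)\gamma_lI_{n+2,l+1}\in\fI_{n+2}.
\]
Since $\fI=\fI_2$, it follows that $t$ lies in every $\fI_n$, and so $t=0$.

(2) Let $\tau$ be the left $\fX$-linear endomorphism of $\fX_+$ with $\tau X_1=0$ and $\tau X_{k+1}=X_k$. Then $\tau Q_{m+1}=Q_m$, so $\tau\fI=\fI$. By \eqref{eq:dQ}, we have $\delta_{e+1}t-\tau\delta_et\in\fI$. The hypothesis therefore gives $\tau(\delta_et-\beta X_2)\in\tau\fI$. The assertion follows because $\ker\tau=\fX X_1$.
\end{proof}

Both statements remain true after tensoring with $R^\vee$.

\subsection{Proof of Theorem \ref{thm:reduction}}
Put $N^+=N+MW=N+MX_1\Phi$, and consider the graded subspaces $E_1\subset E_2\subset E_3$ of $M$ given by
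\[
E_1=N+R^\vee X_1\Phi,\qquad E_2=E_1+R^\vee\Phi,\qquad E_3=N^++R^\vee\xi_2+R^\vee\Phi .
\]
For $v\in R^\vee$, the formulas \eqref{eq:xi} give
\begin{equation}\label{eq:cong}
v\xi_1\in vX_1\Phi+N,\qquad v\xi_2\in v\Phi\,g(X_2)+N^+ .
\end{equation}
We also have $\Phi\,g(X_2)\equiv X_2\Phi$, and every element of $N^+$ is congruent to an element of $N$.

The elements of $N$ involve only words with at least two letters, and $\chi_1=\chi_2=0$. So we have the following.
\begin{itemize}
\item[$(*)$] In an element of $N+v\xi_1$, the coefficient of the word $X_1$ is $v$. In an element of $N^++v\xi_2+u\Phi$, the coefficient of the word $X_2$ is $v$, and that of the empty word is $u$.
\end{itemize}

Let $(\mathrm P_{i,n})$ be the statement that $\eps$ is injective on the depth $n$ part of $E_i$. It is trivially true for $n=0$. By Lemma \ref{lem:psi} and induction on $d$, Theorem \ref{thm:reduction} follows from the next proposition.

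\begin{prop}\label{prop:descent}
Let $n\ge0$.
\begin{enumerate}
\item $(\mathrm P_{3,n})$ and $(\mathrm H_{n+1})$ imply $(\mathrm P_{3,n+1})$.
\item $(\mathrm P_{3,n})$ implies $(\mathrm P_{2,n+1})$.
\item $(\mathrm P_{2,n})$ implies $(\mathrm P_{1,n+1})$.
\item If $n\ge1$, then $(\mathrm P_{1,n})$ implies $\mathcal D_n=\mathcal S_{n+1}+\mathcal D_{n-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
We lower the depth in two ways. We remove the first letter, using the description of $N$ by the $P_m$ in \eqref{eq:N}. Alternatively, we apply a derivation $\delta_e$, using the description by $g$.

For $a\in M$, write $a=a^{(0)}+\sum_{i\ge1}X_ia^{(i)}$ with $a^{(0)}\in R^\vee$ and $a^{(i)}\in M$. If $a$ has depth $n+1$ and $\eps(a)=0$, then for $i\ge1$ the element $a^{(i)}$ has depth $n$ and $\eps(a^{(i)})=0$. For
\begin{equation}\label{eq:a}
a=\sum_{m\ge2}\beta_mP_m+\beta X_1\Phi\in N^+,
\end{equation}
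we have $a^{(0)}=0$ and
\begin{equation}\label{eq:first}
a^{(i)}=\sum_m\beta_m^{(i)}P_m+\beta^{(i)}X_1\Phi+i\sum_{m>i}\beta_m^{(0)}\xi_{m-i}+[i=1]\,\beta^{(0)}\Phi\qquad(i\ge1).
\end{equation}
Here $[i=1]$ is $1$ for $i=1$ and $0$ otherwise. We denote by $p$ the largest $m$ with $\beta_m^{(0)}\ne0$, and we put $p=0$ if there is no such $m$.

\smallskip
(1) Let $a\in N^++v\xi_2+u\Phi$ have depth $n+1$, with $\eps(a)=0$. By \eqref{eq:cong}, it is congruent to an element of $N+vX_2\Phi+u\Phi$. So $(\mathrm H_{n+1})$ gives $u=v=0$, and $a$ has the form \eqref{eq:a}.

If $p\ge3$, then \eqref{eq:first} gives $a^{(p-2)}\in N^++(p-2)\beta_p^{(0)}\xi_2+R^\vee\Phi$. By $(*)$, this is a nonzero element of $E_3$, which contradicts $(\mathrm P_{3,n})$. Hence $p\le2$. Then $a^{(i)}\in E_3$ for every $i\ge1$, so all $a^{(i)}$ vanish and $a=0$.

\smallskip
(2) Let $a=g(t)+vX_1\Phi+u\Phi$ have depth $n+1$, where $t\in R^\vee\otimes\fI$, and suppose that $\eps(a)=0$. By \eqref{eq:delta},
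\begin{equation}\label{eq:da}
\delta_ea=g(\delta_et)+\chi_evX_1\Phi+(\chi_eu+[e=1]\,v)\,\Phi .
\end{equation}
This element has depth $n$ and lies in the kernel of $\eps$.

Assume that $t\ne0$. By Lemma \ref{lem:I} (1), there is a largest $e$ with $\delta_et\ne0$. Lemma \ref{lem:I} (2) with $\beta=0$ shows that $g(\delta_et)\in N^+$. Hence $\delta_ea\in E_3$, and so $\delta_ea=0$. By $(*)$, the last term of \eqref{eq:da} vanishes. Since $X_1\Phi=\Phi\,g(X_1)$, we are left with
\[
\delta_et=\beta X_1,\qquad\text{where }\ g(\beta)=-\chi_ev\,\Phi .
\]
In particular $\chi_ev\ne0$, so $e$ is odd and $e\ge3$. Therefore $\chi_{e-1}=0$ and $e-1\neq1$. Using Lemma \ref{lem:I} (2) again, together with \eqref{eq:cong}, we obtain
\[
\delta_{e-1}a=g(\delta_{e-1}t)\in-\chi_ev\,\Phi\,g(X_2)+N^+=-\chi_ev\,\xi_2+N^+ .
\]
By $(*)$, this is a nonzero element of $E_3$, which contradicts $(\mathrm P_{3,n})$.

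Thus $t=0$, and $X_1\Phi(v)+\Phi(u)=0$. Applying $\delta_1$ gives $\Phi(v)=0$. Hence $v=0$, and then $u=0$.

\smallskip
For (3) and (4), we first prove the following claim.
\begin{itemize}
\item[$(**)$] Assume $(\mathrm P_{1,n})$. If $a\in E_1$ has depth $n+1$ and $\eps(a)=0$, then $a=X_1a^{(1)}$ and $a^{(1)}\in E_2$.
\end{itemize}
Write $a$ in the form \eqref{eq:a} with $\beta\in R^\vee$. If $p\ge3$, then $a^{(p-1)}\in N+(p-1)\beta_p^{(0)}\xi_1$. By $(*)$ and \eqref{eq:cong}, this is a nonzero element of $E_1$, which contradicts $(\mathrm P_{1,n})$. So $p\le2$. Then \eqref{eq:first} shows that $a^{(1)}\in E_2$ and that $a^{(i)}\in N$ for $i\ge2$. The latter elements vanish by $(\mathrm P_{1,n})$, and the claim follows.

\smallskip
(3) Since $E_1\subset E_2$, we may apply $(**)$ to any $a\in E_1$ of depth $n+1$ with $\eps(a)=0$. Then $a^{(1)}=0$ by $(\mathrm P_{2,n})$, so $a=0$.

\smallskip
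(4) By Proposition \ref{prop:phi} (2), we must show that an element $u\in R_{k,n}^*$ with $\phi(u)=0$ is zero. The element
\[
a=u\xi_1=uX_1+\partial(u\phi)
\]
lies in $E_1$ and has depth $n+1$. Moreover, $\eps(a)=\partial(\phi(u))=0$. By $(**)$, we have $\partial(u\phi)\in X_1M$, and then \eqref{eq:split} gives $u\phi=0$ in $M$. In other words, $u$ vanishes on the whole ideal generated by the coefficients of $\phi$.

Suppose that $u\ne0$. Choose a nonzero homogeneous element $u'\in Ru$ of the least positive depth $r$. Then $u'$ vanishes on $R_0+R_+^2$, so $f=\Phi(u')$ is a nonzero Lie element of depth $r$. Since $\xi_1(u')=0$, formula \eqref{eq:xi} gives $X_1f=-J(c)(u')$. The coefficients of $c$ lie in $R_+$, and $P_m=Q_m$ modulo $R_+$. Hence $X_1f\in\fI$.

If $r=1$, then $X_1X_l$ is a multiple of $Q_{l+1}$ for some $l\ge3$, which is false. If $r\ge2$, then removing the first letter shows that $f\in\fI$. But $\delta_1f=0$, so $f=0$ by Lemma \ref{lem:I} (1). Both cases are impossible, and therefore $u=0$.
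\end{proof}

\begin{remark}
The last two paragraphs of the proof of (4) do not use $(\mathrm P_{1,n})$. They show that the coefficients of $\phi$ generate the algebra $R$, which is the depth-graded form of the step modulo products in \cite{Yas16,Kin26}. The new point is the passage from $\phi(u)=0$ to $u\phi=0$, that is, from a linear span to an ideal. This replaces the stuffle product, and it costs no depth.
\end{remark}

\section{Proof of Proposition \ref{prop:H}}\label{sec:low}

\subsection{Words without the letter $X_1$}
The following lemma is an analogue, for the letters $X_k$ and in low depth, of the theorem of Hirose, Maesaka, Seki and Watanabe \cite{HMSW25} that indices without ones suffice. We give a direct proof.

\begin{lem}\label{lem:drop}
Let $u\in R_{w,r}^*$ with $1\le r\le3$. If $\Phi(u)\equiv0$, then $u=0$.
\end{lem}

\begin{proof}
As $\Phi$ is group-like, its coefficients on the words without $X_1$ span a subalgebra of $R$. By induction on $r$, this subalgebra contains $R_1,\dots,R_{r-1}$. Hence $u$ vanishes on $R_+^2$. So $f=\Phi(u)$ is a Lie element, and $[X_1,f]=W(u)\in\partial\fX_+$. As a polynomial, $f$ is homogeneous of degree $n=w-r$, which we may assume to be even. The last relation says that
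\begin{equation}\label{eq:cyc}
f(t_1,\dots,t_r)=f(t_0,\dots,t_{r-1})\qquad\text{whenever }t_0+\dots+t_r=0 .
\end{equation}
The hypothesis says that every monomial of $f$ misses one of the variables. We must show that $f=0$.

If $r=1$, then $f=u(\chi_1)X_1=0$. If $r=2$, then $f$ is a multiple of $t_1^n-t_2^n$, and \eqref{eq:cyc} gives $f(1,0)=f(-1,1)=0$. So $f=0$.

Let $r=3$. By Theorem \ref{thm:known} (3), we may assume that $n\ge4$. By \eqref{eq:expand}, $f(1,0,0)$ is the coefficient of $e_0^ne_1^3$ in $f$, and this vanishes by Theorem \ref{thm:known} (3). Since $f$ is a Lie element, $f(0,1,0)$ and $f(0,0,1)$ are multiples of $f(1,0,0)$, so they vanish too.

Put $s_i=\partial/\partial t_i$, and let $\{i,j,l\}=\{1,2,3\}$. The operator $s_1s_2s_3$ kills $f$. By the cyclic symmetry \eqref{eq:cyc}, so does $s_i(s_j-s_i)(s_l-s_i)$. Hence
\[
s_i^3f=(s_i^2s_j+s_i^2s_l)f,\qquad s_i^3s_jf=s_i^2s_j^2f .
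\]
By the second relation, the number $c_{ij}=s_i^as_j^{n-a}f$ is independent of $a$ for $1\le a\le n-1$. In particular, $c_{ij}=c_{ji}$. The first relation gives $c_{ij}+c_{il}=s_i^nf$, which is zero by the preceding paragraph. Thus all $c_{ij}$ vanish. So all partial derivatives of $f$ of order $n$ vanish, and $f=0$.
\end{proof}

In the verification of $(\mathrm H_n)$, we may assume that $a$ is homogeneous of weight $w$. Then $u\in R_{w,n}^*$ and $v\in R_{w-2,n-1}^*$. By parity, $v=0$ if $w-n$ is even, and $u=0$ if $w-n$ is odd.

\subsection{The depth 1 and depth 2 cases}
For $n=1$, the hypothesis is $v(1)X_2+u(\chi_w)X_w\equiv0$. This gives $u=v=0$.

For $n=2$, the hypothesis is
\[
bQ_w+v(\chi_{w-2})X_2X_{w-2}+\Phi(u)\equiv0
\]
for some $b\in\Q$. Let $w$ be odd. Then $u=0$, and we may assume that $w\ge5$, since otherwise $R_{w-2,1}=0$. The word $X_{w-2}X_2$ gives $b=0$, and then $v=0$.

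Let $w$ be even, so that $v=0$. If $w\ge4$, applying $\delta_2$ gives $b=0$. If $w=2$, then $Q_w\equiv0$. In both cases $\Phi(u)\equiv0$, and $u=0$ by Lemma \ref{lem:drop}.

\subsection{The depth 3 case}
Let $w$ be even, so that $u=0$. Write $a=\sum_m\beta_mP_m+vX_2\Phi$, and define $p$ as in the proof of Proposition \ref{prop:descent}. For $i\ge2$, we have $\eps(a^{(i)})\equiv0$. If $p\ge5$, then \eqref{eq:first} and \eqref{eq:cong} show that $a^{(p-2)}$ is congruent to an element of $N+(p-2)\beta_p^{(0)}X_2\Phi$. This contradicts $(\mathrm H_2)$. Hence $p\le4$, and $a^{(2)}$ is congruent to an element of $N+2\beta_4^{(0)}X_2\Phi+v\Phi$. Now $(\mathrm H_2)$ gives $v=0$.

For the rest of the proof, let $w$ be odd, so that $v=0$. By Theorem \ref{thm:known} (3), we may assume that $w\ge9$. For odd $k\ge3$, let $D_k$ be the derivation of $\fX$ which commutes with $\partial$ and sends $X_1$ to $[X_1,X_k]$. The part of $g$ with coefficients in $R_1$ is $\sum_k\chi_kD_k$. Each $D_k$ commutes with all $\delta_e$, and each $D_kX_j$ is a sum of commutators of letters. Differentiating $[X_1,X_k]$, we find
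\begin{equation}\label{eq:Dk}
D_kX_2\equiv[X_2,X_k],\qquad D_3X_3\equiv\tfrac83[X_2,X_4],\qquad D_3X_4\equiv2[X_3,X_4]+5[X_2,X_5].
\end{equation}

We also need the part of $\Phi$ of weight $6$ and depth $2$. For $u'\in R_{6,2}^*$, we claim that
\begin{equation}\label{eq:62}
\Phi(u')=\kappa\,(X_3^2+D_3X_3),\qquad\text{where }\kappa=\tfrac12u'(\chi_3^2).
\end{equation}
Since $\Phi$ is group-like, the difference $f$ of the two sides is a Lie element, and $W(u')=\kappa D_3^2X_1+[X_1,f]$. We have $D_3X_1=\frac13\partial[X_1,X_2]$, so $[X_1,f]\in\partial\fX_+$. By \eqref{eq:cyc}, $f$ is a polynomial of degree $4$ on the plane $t_0+t_1+t_2=0$ which is antisymmetric in $t_0,t_1,t_2$. It is therefore the Vandermonde determinant times a symmetric linear form, so it is zero. This proves \eqref{eq:62}.

By \eqref{eq:N}, the hypothesis of $(\mathrm H_3)$ can be written as
\begin{equation}\label{eq:H3}
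\sum_{j=2}^{w-4}\frac{A_j}{w-j}X_jQ_{w-j}+\sum_{\substack{3\le k\le w-4\\k\text{ odd}}}\frac{b_k}{w-k}D_kQ_{w-k}\equiv\Phi(u)
\end{equation}
with $A_j,b_k\in\Q$. For $4\le m\le w-2$, we apply $\delta_{w-m}$. By \eqref{eq:dQ} and \eqref{eq:delta}, we obtain
\begin{equation}\label{eq:H3m}
\sum_{j=2}^{m-2}\Bigl(A_j+\frac jmA_{w-m}\Bigr)X_jX_{m-j}+\sum_{\substack{3\le k\le m-2\\k\text{ odd}}}b_kD_kX_{m-k}\equiv\Phi(\chi_{w-m}u).
\end{equation}
For odd $m$, the right-hand side is zero. Adding the coefficients of $X_jX_{m-j}$ and $X_{m-j}X_j$, we get
\begin{equation}\label{eq:cauchy}
A_i+A_j+A_l=0\qquad\text{if }i,j,l\ge2,\ i+j+l=w,\text{ and }l\text{ is even}.
\end{equation}
For $m=6$, the right-hand side of \eqref{eq:H3m} has the form \eqref{eq:62}. Adding the coefficients of $X_2X_4$ and $X_4X_2$ gives $A_{w-6}=-A_2-A_4$. By \eqref{eq:cauchy}, we also have $A_{w-5}=-A_2-A_3$ and $A_{w-7}=-A_3-A_4$.

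We now take in \eqref{eq:H3m} the coefficients of $X_2X_3$, $X_3X_4$, $X_2X_4$ and $X_3^2$. With \eqref{eq:Dk}, they give
\begin{align*}
3A_2-2A_3+5b_3&=0,& 4A_3-3A_4+14b_3&=0,\\
2A_2-A_4+8b_3&=8\kappa,& 2A_3-A_2-A_4&=2\kappa .
\end{align*}
Put $A_2=2\mu$. The first two equations give $A_3=3\mu+\frac52b_3$ and $A_4=4\mu+8b_3$. The third then gives $\kappa=0$, and the fourth gives $b_3=0$. So $A_3=3\mu$, $A_4=4\mu$ and $A_{w-5}=-5\mu$.

For even $j$ with $2\le j\le w-7$, we apply \eqref{eq:cauchy} to $(j+2,w-j-4,2)$ and to $(j,w-j-4,4)$. This gives $A_{j+2}=A_j+2\mu$. Hence $A_j=j\mu$ for all even $j\le w-5$, and comparison at $j=w-5$ yields $w\mu=0$. Therefore $A_j=0$ for all even $j$, and then for all odd $j$ by \eqref{eq:cauchy}.

Finally, we use \eqref{eq:H3m} for $m=5,7,\dots,w-2$ in turn. Since $D_kX_2\not\equiv0$, we get $b_k=0$ for every $k$. Thus \eqref{eq:H3} says that $\Phi(u)\equiv0$, and $u=0$ by Lemma \ref{lem:drop}. This completes the proofs of Proposition \ref{prop:H} and Theorem \ref{thm:main}. \qed

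\begin{remark}
We do not know whether $(\mathrm H_n)$ holds for $n\ge4$. It is a sufficient condition only, so its failure would not disprove \eqref{eq:shift}.
\end{remark}

\section{The space of SMZVs and FMZVs of depth at most seven}\label{sec:app}

The period map induces a homomorphism $\cZ^\fa\to\cZ/\zeta(2)\cZ$ which sends $\zeta^\fa(\bk)$ to $Z_S(\bk)$ and $\zeta^\fa_S(\bk)$ to $\zeta_S(\bk)$. Its finite counterpart comes from $p$-adic MZVs.

\begin{thm}[Akagi--Hirose--Yasuda, Jarossay; see \cite{Ros19,Sek26}]\label{thm:finite}
There is a $\Q$-algebra homomorphism $\cZ^\fa\to\cZ_\cA$ which sends $\zeta_S^\fa(\bk)$ to $\zeta_\cA(\bk)$ for every index $\bk$.
\end{thm}

We denote by $Z_\cA(\bk)$ the image of $\zeta^\fa(\bk)$ under this map. For $\cF\in\{S,\cA\}$, put
\[
\cZ^\cF_{k,d}=\Span_\Q\{\zeta_\cF(\bk)\mid\wt(\bk)=k,\ \dep(\bk)\le d\}.
\]
In the next theorem, (1) for $d=2$ and (2) for $r=s=2$ correspond to results of Kina \cite{Kin26}. Part (3) is Corollary \ref{cor:parity}.

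\begin{thm}\label{thm:app}
For $\cF\in\{S,\cA\}$ and $k,l\ge1$, we have the following.
\begin{enumerate}
\item If $d\le5$, then $\cZ^\cF_{k,d+1}=\Span_\Q\{Z_\cF(\bk)\mid\wt(\bk)=k,\ \dep(\bk)\le d\}$.
\item If $r,s\ge1$ and $r+s\le7$, then $\cZ^\cF_{k,r}\cdot\cZ^\cF_{l,s}\subset\cZ^\cF_{k+l,r+s-1}$.
\item If $1\le d\le7$ and $k\equiv d\pmod2$, then $\cZ^\cF_{k,d}=\cZ^\cF_{k,d-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to prove the corresponding statements in $\cZ^\fa$. Part (1) is Theorem \ref{thm:main}. For (2), Lemma \ref{lem:psi} and Theorem \ref{thm:main} give
\[
\mathcal S_r\cdot\mathcal S_s\subset\mathcal D_{r-1}\cdot\mathcal D_{s-1}\subset\mathcal D_{r+s-2}=\mathcal S_{r+s-1}.
\]
Part (3) is clear for $d=1$, because $\mathcal S_1=\Q$. For $2\le d\le7$, in weight $k$ we have
\[
\mathcal S_d\subset\mathcal D_{d-1}=\mathcal D_{d-2}=\mathcal S_{d-1},
\]
by Lemma \ref{lem:psi}, Theorem \ref{thm:known} (2) and Theorem \ref{thm:main}.
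\end{proof}

By (1), if the isomorphism in Conjecture \ref{conj:KZ} exists, then its statement on depth holds automatically for $d\le5$. In particular, this is so under the dimension and direct sum conjectures assumed in \cite{Sek26}.

Theorem \ref{thm:main} also transfers dimension formulas from MZVs to SMZVs. Put
\[
\mathbb O=\frac{x^3}{1-x^2},\qquad\mathbb S=\sum_k\dim S_k(\mathrm{SL}_2(\Z))\,x^k=\frac{x^{12}}{(1-x^4)(1-x^6)}.
\]
We have $\sum_k\dim R_{k,1}\,x^k=\mathbb O$. By a theorem of Goncharov \cite{Gon01} (see also \cite{Bro21}), we have $\sum_k\dim R_{k,3}\,x^k=\mathbb O^3-2\,\mathbb O\,\mathbb S$. In odd weight, $R_2$ vanishes and $\mathcal S_5=\mathcal S_4=\mathcal D_3$. We therefore obtain the following.

\begin{cor}\label{cor:dim}
For odd $k$, the dimension of the weight $k$ part of $\mathcal S_4$ is the coefficient of $x^k$ in
\[
\mathbb O+\mathbb O^3-2\,\mathbb O\,\mathbb S=x^3+x^5+x^7+2x^9+4x^{11}+7x^{13}+9x^{15}+14x^{17}+\cdots .
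\]
This number bounds the dimension of $\cZ^\cF_{k,4}=\cZ^\cF_{k,5}$ for $\cF\in\{S,\cA\}$, and motivic relations give no better bound.
\end{cor}

\end{document}
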